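\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{SHARP BOUNDS ON THE DIFFUSION COEFFICIENT IN TERMS OF THE NORMAL FORM REMAINDER IN RESONANT DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rigorous estimates are given for the diffusion coefficient $D(t)$, averaged over a resonant domain, in terms of the size $R$ of the normal form remainder. Up to logarithmic factors, $D(t)\le\min(R^2t,1/t)$ in doubly-resonant domains and, under a twist condition, $D(t)\le\min(R^2,R/t)$ in simply-resonant ones. Examples show that both bounds are sharp. In the simply-resonant case a locally optimal remainder gives $D(t)=R^{2+o(1)}$ up to times of about $R^{-1/2}$. No randomness of the motion is assumed.
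\end{abstract}

\section{INTRODUCTION}

Numerical experiments by Lega et al.\ (2003) and Guzzo et al.\ (2005) indicate that, in the Nekhoroshev regime (Nekhoroshev 1977, P\"oschel 1993), the mean square spread of the actions grows linearly in time, with a very small coefficient $D$. Efthymiopoulos (2008a) compared $D$ with the size $R$ of the optimal remainder in a simple resonance and fitted $D\propto R^3$. Treating the effect of the remainder as a random walk, he then proposed the law $D\sim R^b$, with $b\approx2$ in double and $b\approx3$ in simple resonances (Efthymiopoulos 2008b). Efthymiopoulos and Harsoula (2013) measured $b=2.1$ and $b=2.3$ in a double resonance. Cincotta et al.\ (2014) connected the problem with the theory of Chirikov (1979), and Guzzo et al.\ (2020) computed the speed of the drift semi-analytically. These works rely on numerical fits or on heuristic approximations.

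On the rigorous side, the Nekhoroshev theory bounds the speed of the drift by $R$, and the resulting stability exponents have been made optimal (Zhang and Zhang 2017). Biasco and Chierchia (2023b) showed that invariant tori fill generic simple resonances up to an exponentially small set. Liu and Li (2026) estimated ensemble averages over exponentially long times. To our knowledge, no bound of the diffusive form $\langle\Delta J^2\rangle\le R^{2-o(1)}t$ has been proved for all times.

Two questions therefore remain. How large can $D$ be, for a given $R$, if nothing is assumed about randomness? At which times do the exponents 2 and 3 apply? We answer both for the coefficient averaged over a resonant domain, first for double resonances (Theorem 1) and then for simple ones (Theorems 2--4). The main result is Theorem 2.

\section{ESTIMATES ON THE LAW $D(R)$}

\subsection{Normal forms and the diffusion coefficient}

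We consider real analytic Hamiltonians of $n\ge3$ degrees of freedom
\begin{equation}\label{ham}
H(I,\phi)=H_0(I)+\epsilon H_1(I,\phi),
\end{equation}
with $H_0$ strictly convex and $\epsilon$ small. Near a resonance of multiplicity $m$, a linear change of variables gives $m$ resonant pairs $(p,q)$ and $n-m$ fast pairs $(J,\varphi)$. The resonance is the manifold $p=p_*(J)$ on which $\partial_pH_0=0$. Fix a large constant $P_0$ and a radius $r$ with $\sqrt\epsilon\le r\le r_0$, and put
\[
\W_\lambda=\{|p-p_*(J)|<\lambda P_0\sqrt\epsilon,\ |J-J_*|<\lambda r\}\times\mathbb T^n .
\]
After normalization the Hamiltonian on $\W_2$ reads
\begin{equation}\label{nf}
H=Z(p,q,J)+\RR(p,q,J,\varphi).
\end{equation}
Let $R\le\epsilon$ be the supremum of $|\RR|$ on the complex $\epsilon$-neighbourhood of $\W_2$. The normal form need not be optimal.

The actions $J$ are integrals of $Z$. Following each orbit until it leaves $\W_2$, we define for $t\ge1$
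\[
\Delta(t)=\sup_{0\le s\le t}|J(s)-J(0)|,\qquad D(t)=\frac{\langle\Delta(t)^2\rangle}{t}.
\]
Averages and probabilities refer to initial conditions distributed uniformly in $\W_1$.

The letters $c,C$ denote positive constants independent of $\epsilon$, $r$, $R$ and $t$. We write $X\lesssim X'$ if $X\le\Lambda^CX'$, where
\[
\Lambda=\epsilon^{-1}\log(t/R)
\]
(with $t=1$ where no time appears). When $R$ is exponentially small in $1/\epsilon$, the factor $\Lambda^C$ is at most a power of $\log(t/R)$. Note that $\operatorname{vol}\W_1\gtrsim1$. Since $\dot J=-\partial_\varphi\RR$, the Cauchy estimate gives
\begin{equation}\label{ball}
\Delta(t)\lesssim\min(Rt,1).
\end{equation}

\subsection{Doubly-resonant domains}

In a double resonance nothing better than (\ref{ball}) is true in general.

\begin{theorem}
In every resonant domain, $D(t)\lesssim\min(R^2t,1/t)$. Conversely, fix $\delta,\sigma>0$. For a sequence $\epsilon\to0$ there are Hamiltonians (\ref{ham}), with $n=3$, $H_0=|I|^2/2$ and $H_1$ uniformly bounded for $|I|<2$, $|\im\phi|<\sigma$, that have a doubly-resonant domain in which $\log(1/R)\asymp\epsilon^{-1/2}$ and
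\[
D(t)\ge R^{\delta}\min(R^2t,1/t)\qquad\text{for all }t\ge R^{-\delta}.
\]
\end{theorem}

The upper bound is (\ref{ball}). The examples use the mechanism of fast drift (Nekhoroshev 1977). Convexity of $H_0$ does not exclude it, because $Z$ need not be convex in its own action variables. For librations of $P^2/2+V(q)$, let $E_V(a)$ be the energy as a function of the action $a=\frac1{2\pi}\oint P\,dq$.

\begin{lemma}\label{pot}
Fix $N\ge3$. For $\beta=-1$, and for all small $\beta\ge0$, there is a trigonometric polynomial $V_\beta$, of bounded degree and coefficients, with exactly two critical points, both non-degenerate, such that
\[
E_{V_\beta}(a)=a+\tfrac12\beta a^2+O(|a-a_0|^{N+1})
\]
at the action $a_0$ of the level $E=1/8$. Let $q(\theta)$ be this orbit, parametrized by its angle variable. For every large integer $K$ there is a real trigonometric polynomial $W$, of degree at most $CK$ and with $|W|\le2$, such that the $K$-th Fourier coefficient of $W(q(\theta))$ has modulus at least $c$.
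\end{lemma}

\begin{proof}
The wells $U=\frac12q^2$ and $U=\frac12\tanh^2q$ have $E_U=a$ and $E_U=a-\frac12a^2$ exactly. Extend each from $|q|\le1$ to a smooth periodic function with two non-degenerate critical points. Consider the map that sends $V$ to the $N$-jet of $a(E)$ at $E=1/8$. It is $C^1$ near $U$ in a space of sufficiently smooth functions. On variations $\delta V$ supported strictly between the turning points, the components of its differential are non-zero multiples of
\[
\int\delta V\,(1/8-U)^{-j-1/2}\,dq,\qquad 0\le j\le N.
\]
These functionals are independent, so the differential is onto. By density it is invertible on the span of some trigonometric polynomials $u_0,\dots,u_N$. Take a trigonometric polynomial $\tilde U$ close to $U$. By the inverse function theorem, the potentials $\tilde U+\sum c_ju_j$ with small $c_j$ realize every jet near that of $U$. This gives $V_\beta$.

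Count $\theta$ from a turning point, and let $0\le B\le1$ be a fixed bump function supported in $(0,\pi)$. Define $F(q(\theta))=B(\theta)\cos K\theta$ for $0<\theta<\pi$, and $F=0$ elsewhere. The $K$-th coefficient of $F(q(\theta))$ is $\pi^{-1}\int_0^\pi B\cos^2K\theta\,d\theta\ge c$. The Lipschitz constant of $F$ is at most $CK$. By Jackson's theorem, $F$ can be approximated to any fixed accuracy by a trigonometric polynomial $W$ of degree $CK$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $N>4/\delta$, $\epsilon=K^{-2}$, $\mu=\epsilon\exp(-C_1K)$ and
\begin{equation}\label{exA}
H=\tfrac12|I|^2+\epsilon\left[I_3^2V_\epsilon(\phi_1)+\cos\phi_2\right]+\mu W(\phi_1)\cos\phi_3 .
\end{equation}
For $C_1$ large, $H_1$ is bounded as required. In the domain with centre $I_*=(0,0,1)$ and $r=\sqrt\epsilon$ we have $J=I_3$. The last term is the remainder, and $R\asymp\mu$. The pendulum $(I_2,\phi_2)$ decouples, and we omit it.

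Pass to the action-angle variables $(A,J;\theta,\vartheta)$ of $Z$. Then $a=A/(\sqrt\epsilon J)$ and $\vartheta=\phi_3+O(\sqrt\epsilon)$, and
\begin{equation}\label{one}
H=h(A,J)+\mu\re\sum_jc_j(A,J)\exp\bigl(i(j\theta+l\cdot\vartheta)\bigr)
\end{equation}
with $l=-1$. In the rest of this proof $O(\cdot)$ may contain powers of $1/\epsilon$. By Lemma \ref{pot},
\[
h=\tfrac12J^2+\epsilon J^2E_{V_\epsilon}(a)=\tfrac12(J+A/K)^2+O(|a-a_0|^{N+1}).
\]
Thus, with $k=(K,l)$,
\begin{equation}\label{two}
|c_K|\ge c\ \text{ at }a=a_0,\qquad \partial_Ah\ge c\sqrt\epsilon,\qquad k\cdot\nabla h=y+O(|a-a_0|^N),
\end{equation}
where $y(A,J)$ is an affine function that is constant in the direction $k$. Here $y\equiv0$, but we keep $y$ for later use.

Near $a=a_0$, $y=0$, the harmonics with $j\ne K$ have divisors at least $c\sqrt\epsilon$. One Lie transformation, which moves the variables by $O(\mu)$, removes them up to $O(\mu^2)$. With $\psi=K\theta+l\cdot\vartheta$ the equations become
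\[
(\dot A,\dot J)=\mu k\im\bigl(c_K\exp(i\psi)\bigr)+O(\mu^2),\qquad
\dot\psi=y+O(|a-a_0|^N+\mu),
\]
and $\dot y=O(\mu^2)$.

Put $\rho=\mu^{1/N}$ and let $1/\rho\le t\le\rho/\mu$. Consider the initial conditions
\begin{equation}\label{init}
|a-a_0|<\rho,\qquad |y|<\frac1{10t},\qquad |\psi+\arg c_K-\pi/2|<\frac1{10}.
\end{equation}
Up to time $t$, both $a-a_0$ and the change of $c_K$ are $O(\rho)$. Hence $\psi$ changes by at most $1/10+O(\rho)$. Since $\rho$ is exponentially small, $\im(c_K\exp(i\psi))\ge c$ throughout, and
\begin{equation}\label{drift}
|J(t)-J(0)|\ge c\mu t .
\end{equation}
The set (\ref{init}) has probability at least $c\rho$, so $\langle\Delta^2\rangle\ge c\rho\mu^2t^2$. For $t>\rho/\mu$, monotonicity of $\Delta$ gives $\langle\Delta^2\rangle\ge c\rho^3$. The theorem follows.
\end{proof}

These orbits travel a distance $c\rho$ in the time $\rho/\mu$. By (\ref{ball}), no further normalization that moves $J$ by less than $\rho^2$ can lower the remainder by more than a power of $\Lambda$. In this sense the remainder of (\ref{exA}) is optimal.

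\subsection{Simply-resonant domains: the upper bound}

Now let $m=1$ and $P=(p-p_*(J))/\sqrt\epsilon$. After a rescaling of time, the normal form is
\[
Z=\hat h(J)+\epsilon\HH,\qquad \HH=\HH_0(P,q)+g(P,q,J),\qquad \HH_0=\tfrac12P^2+V(q).
\]
We assume the following.
\begin{enumerate}
\item[i)] $V$ is analytic, with non-degenerate critical points and distinct critical values.
\item[ii)] $\hat h$ and $p_*$ are analytic and bounded on the complex ball $|J-J_*|<4r_0$, and $\hat h''\ge c$ at its real points.
\item[iii)] $g$ is analytic for $|P|<3P_0$, $|\im q|<c$, $|J-J_*|<3r$, and there
\[
\gamma:=\sup|g|\le\eta\,r/\Omega,\qquad \Omega=\sup|\nabla\hat h|,
\]
where $\eta$ is a sufficiently small constant.
\end{enumerate}
By ii), $\Omega\ge cr$, so that $\gamma\le C\eta$.

Condition iii) will provide the twist. In mechanical systems, where $H_0$ is quadratic and $H_1=H_1(\phi)$, the function $g$ contains only the higher order terms of the normal form. For Diophantine fast frequencies these are $O(\epsilon)$ up to logarithms, so iii) holds. For general $H_0$ and $H_1$ one has $g=O(r)$ instead, and iii) holds if the frequencies are small.

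Some such condition is necessary. Deleting $\cos\phi_2$ from (\ref{exA}) and moving $I_2$ off resonance gives a simple resonance with $g=O(r)$ and the same drift as before.

\begin{theorem}
Under i)--iii), for all $t\ge1$ and $\rho>0$,
\[
\Prob\{\Delta(t)>\rho\}\lesssim\frac R\rho,
\qquad\text{and hence}\qquad
D(t)\lesssim\min\Bigl(R^2,\frac Rt\Bigr).
\]
\end{theorem}

In particular, $D(t)\lesssim R^2$ at all times, and $D(t)\lesssim R^3$ for $t\ge R^{-2}$.

The proof has three steps. We construct action-angle variables for $Z$ up to the separatrices, bound the displacement of one orbit by its two smallest divisors, and estimate the distribution of these divisors.

\medskip
\noindent\emph{Action-angle variables.} The critical points $z_j$ of $\HH_0$ continue to critical points $z_j+\zeta_j(J)$ of $\HH$, with $\zeta_j=O(\gamma)$ and with values $E_j(J)$. For an invariant torus of $Z$, let $E_j(J)$ be the nearest critical value, and put $e=\HH-E_j(J)$. The tori that meet $\W_1$ belong to finitely many families, each parametrized by $(e,J)$ with $e\neq0$. Estimates like those of the next lemma were obtained by Biasco and Chierchia (2023a). We give a direct proof of what is needed here.

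\begin{lemma}\label{aa}
Consider a torus with $|e|\ge R$.

(a) Near it, $Z$ has action-angle variables $Y=(A,J)$, $\Theta=(\theta,\vartheta)$. If $Y_0$ is the value of $Y$ on the torus, they are analytic for
\[
|Y-Y_0|<r_1=|e|\Lambda^{-C},\qquad |\im\Theta|<\Lambda^{-C}.
\]
On this domain $Z=h(Y)$, $|\RR|\le R$, and $\omega=(\omega_A,\omega_J)=\nabla h$ satisfies $|\omega|\lesssim1$.

(b) One has $\omega_A\gtrsim1$. Along a family with $e$ fixed, the map $J\mapsto\nu=\omega_J/\omega_A$ is injective on the real ball $|J-J_*|<r$, and $|\nu|+\|(\partial_J\nu)^{-1}\|\lesssim1$.

Moreover, for all $e\ne0$ the density of the Liouville measure in the variables $(e,J,\Theta)$ is at most $C\log(2+1/|e|)$.
\end{lemma}

\begin{proof}
Let $x(s)$ be the corresponding orbit of $\HH_0$, with energy $\HH_0(z_j)+e$. By i), its period satisfies the classical estimate $c\le\tau_0\le C\log(2+1/|e|)$. Put $v(s)=\nabla\HH_0(x(s))$. The orbit stays away from the other critical points, so
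\[
|v|\ge c|x-z_j|\ge c|e|^{1/2}.
\]
Since $|\dot v|\le C|v|$, the orbit extends to a strip $|\im s|<c$ in which $|v(s)-v(\re s)|\le|v(\re s)|/10$. There $|v\cdot v|\ge c|v|^2$.

For complex $J$ with $|J-J_*|<3r$, let $F(z,J)=\HH(z+\zeta_j(J),J)-E_j(J)$. The difference between $F$ and $\HH_0-\HH_0(z_j)$ is $O(\gamma)$ and vanishes to second order at $z_j$. Hence, for small $u$,
\[
F(x+uv,J)=e+(v\cdot v)\bigl(u+O(u^2)+O(\gamma)\bigr).
\]
Let $|e'-e|<c|e|$, and put $\gamma'=\gamma+|e'-e|/|e|$. By Rouch\'e's theorem, the equation $F=e'$ has a unique small solution $u=O(\gamma')$. It is holomorphic in $(s,e',J)$ and periodic in $s$.

The curve $X=x+uv$ lies in a level set of $F$. Thus $\partial_sX$ is a multiple $\chi$ of the Hamiltonian vector field of $F$. By Cauchy estimates on a narrower strip, both vectors differ from $\dot x$ by $O(\gamma'|v|)$. Therefore
\begin{equation}\label{per}
\chi=1+O(\gamma'),\qquad \tau=\int_0^{\tau_0}\chi\,ds=\tau_0\bigl(1+O(\gamma')\bigr),
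\end{equation}
where $\tau$ is the period under the flow of $\HH$. The real orbits of $\HH$ are all of the form $X+\zeta_j$, because the level $F=e$ stays regular as $g$ is switched on.

Under $Z$, the point $(P,q)$ follows the flow of $\HH$ at speed $\sqrt\epsilon$, and
\[
\dot\varphi=\partial_JZ=\nabla\hat h+\epsilon\,\partial_Jg-\dot q\,\nabla p_* .
\]
Let a bar denote the time average, and let $\kappa\in\{0,\pm1\}$ be the winding number of $q$. Then
\[
\omega_A=\frac{2\pi\sqrt\epsilon}{\tau},\qquad
\nu=\frac{\tau}{2\pi\sqrt\epsilon}\bigl(\nabla\hat h+\epsilon\,\overline{\partial_Jg}\bigr)-\kappa\nabla p_* .
\]
These are holomorphic in $(e',J)$ and $\lesssim1$. At $e'=e$, Cauchy estimates in $J$ and (\ref{per}) give
\[
\frac{2\pi\sqrt\epsilon}{\tau_0}\,\partial_J\nu=\hat h''+O\Bigl(\gamma+\frac{\gamma\Omega}r+\frac{\epsilon\gamma}{r^2}+\sqrt\epsilon\Bigr)=\hat h''+O(\eta+\sqrt\epsilon).
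\]
The symmetric part of this matrix is uniformly positive definite on a convex set, which proves (b).

The action $A=\frac1{2\pi}\oint p\,dq$ satisfies $\partial_{e'}A=\sqrt\epsilon\,\tau/2\pi$. This gives the statement on the Liouville measure. Also $|\partial_JA|\lesssim1$. Hence $e'$ is a holomorphic function of $Y$ on the ball in (a), with $|e'-e|\lesssim|Y-Y_0|$.

To define the angles, put $s=0$ at a point of the orbit where $V'(q)=0$. The $q$-coordinate of $X(0)+\zeta_j$ is then a function $q_0(J)$ of $J$ alone. The section $q=q_0(J)$, $\varphi=p\nabla q_0(J)$ is Lagrangian, since $p\,dq+J\cdot d\varphi=d(J\cdot\varphi)$ on it. The Liouville angles counted from this section are given by
\[
\theta=\frac{2\pi}\tau\int_0^s\chi\,ds',\qquad
\varphi-\vartheta=p|_{s=0}\nabla q_0+\frac1{\sqrt\epsilon}\int_0^s(\partial_JZ-\omega_J)\chi\,ds' .
\]
These functions and $X+\zeta_j$ are holomorphic in $(s,e',J)$, real for real arguments, and $\lesssim1$ over one period. Also $\partial_s\theta=(2\pi/\tau_0)(1+O(\gamma'))$. By Cauchy estimates and Rouch\'e's theorem, for $C$ large, $s$ is a holomorphic function of $(\theta,Y)$ on the domain in (a), and the image of this domain lies within $\epsilon$ of the real torus. Thus $|\RR|\le R$ there.
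\end{proof}

\noindent\emph{Confinement of one orbit.} We use the Normal Form Lemma of P\"oschel (1993) in the following form, where $|k|=\sum|k_j|$ for integer vectors.

\begin{quote}
Let $h(Y)+f(Y,\Theta)$ be real analytic for $|Y-Y_0|<r_2$, $|\im\Theta|<\sigma_1$, with $|h''|\le M$ and $\|f\|=\sup_Y\sum_k|f_k|\exp(|k|\sigma_1)$. Let $\mathcal M$ be a sublattice of $\mathbb Z^n$, and suppose that $|k\cdot\nabla h(Y_0)|\ge\alpha$ for all $k\notin\mathcal M$ with $|k|\le L$. Assume
\[
L\sigma_1\ge6,\qquad r_2\le c\alpha/(ML),\qquad \|f\|\le c\alpha r_2/L .
\]
Then there is a near-identity canonical transformation, on the domain of widths $r_2/2$ and $\sigma_1/6$, that moves the actions by at most $CL\|f\|/\alpha$ and turns the Hamiltonian into $h+f_{\mathcal M}+f_*$. Here $f_{\mathcal M}$ has harmonics only in $\mathcal M$, and on the smaller domain $\|f_{\mathcal M}\|\le2\|f\|$ and $\|f_*\|\le\exp(-L\sigma_1/6)\|f\|$.
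\end{quote}

In the variables of Lemma \ref{aa} we may take $f=\RR$, $\sigma_1\gtrsim1$, $\|f\|\lesssim R$ and $M\lesssim1/|e|$. Fix $L\lesssim1$ such that $L\sigma_1\ge6$ and $\exp(-L\sigma_1/6)\le R/t$. Define
\[
\alpha_1=\min_{0<|k|\le L}|k\cdot\omega(Y_0)|,
\]
and let $k^{(1)}$ be a primitive vector that attains the minimum. Let $\alpha_2\ge\alpha_1$ be the same minimum over the vectors not parallel to $k^{(1)}$. Both are $\lesssim1$.

\begin{lemma}\label{conf}
There is a constant $C_0$ such that, if $|e|\ge R$ and
\begin{equation}\label{good}
\alpha_1\alpha_2|e|\ge\Lambda^{C_0}R,
\end{equation}
then every orbit starting on the torus $Y_0$ has $\Delta(t)\lesssim R/\alpha_1$.
\end{lemma}

No convexity or steepness of $h$ is assumed. As in Benettin and Gallavotti (1986), the confinement comes from the conservation of energy.

\begin{proof}
The exponents hidden in $\lesssim$ below do not depend on $C_0$, which is chosen last. Take $\mathcal M=\mathbb Zk^{(1)}$, $\alpha=\alpha_2$ and $r_2=\alpha_2|e|\Lambda^{-C}$, with $C$ so large that $r_2\le r_1/16$ and $r_2\le c\alpha_2/(ML)$. The smallness condition on $\|f\|$ follows from (\ref{good}). The new actions $Y'$ satisfy $|Y'-Y|\lesssim R/\alpha_2$.

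Let $\hat k$ be the unit vector along $k^{(1)}$. As long as $s\le t$ and $|Y'-Y_0|<r_2/4$, the equations of motion give
\[
|Y'(s)-Y'(0)-\xi(s)\hat k|\lesssim R
\]
for a continuous real function $\xi$ with $\xi(0)=0$. Put
\[
G(\xi)=h(Y'(0)+\xi\hat k)-h(Y'(0)).
\]
By conservation of energy, $|G|\lesssim R$ on the whole segment from $0$ to $\xi(s)$. Next,
\[
|k^{(1)}\cdot\omega(Y'(0))-k^{(1)}\cdot\omega(Y_0)|\lesssim\frac{R}{\alpha_2|e|}\le\Lambda^{-C_0}\alpha_1,
\]
so that $|G'(0)|\ge\alpha_1/2L$.

The function $G$ is holomorphic and $\lesssim1$ for $|\xi|<r_1/2$. For $|\xi|\le r_1/4$ it is therefore within $R$ of its Taylor polynomial of some degree $N'\lesssim1$. Markov's inequality states that a polynomial $Q$ of degree $N'$ satisfies $|Q'|\le2N'^2\max|Q|/\ell$ on a segment of length $\ell$. Applied to the Taylor polynomial, it gives
\[
\alpha_1\lesssim|G'(0)|\lesssim R/|\xi(s)|.
\]
Thus $|Y'(s)-Y_0|\lesssim R/\alpha_1$. By (\ref{good}) this bound is less than $r_2/8$ for $C_0$ large, so the orbit stays in the ball up to time $t$. Since $J$ is a component of $Y$, the lemma follows.
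\end{proof}

\noindent\emph{Distribution of the divisors.} The last step is a quantitative form of the observation that double resonances occupy a volume of the order of the perturbation (Arnold et al.\ 2006).

\begin{proof}[Proof of Theorem 2]
Fix a family and a value of $e$ with $|e|\ge R$. For $k=(k_0,l)$ write
\[
k\cdot\omega=\omega_Ay_k,\qquad y_k=k_0+l\cdot\nu .
\]
By Lemma \ref{aa}(b), the measure $dJ$ is carried by $\nu$ to a measure of density $\lesssim1$ on a ball of radius $\lesssim1$. If $l=0$ and $k\neq0$, then $|y_k|\ge1$. If $l\ne0$, the set $|y_k|<\xi$ has measure $\lesssim\xi$.

Now let $k$ and $k'=(k_0',l')$ be non-parallel, both of order at most $L$. If $l$ and $l'$ are independent, their Gram determinant is at least 1. The pair $(y_k,y_{k'})$ then has density $\lesssim1$ on a square of side $\lesssim1$. So the set $|y_ky_{k'}|<\xi$ has measure $\lesssim\xi\log(2+1/\xi)$.

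If $l$ and $l'$ are dependent, then $jl+j'l'=0$ for some integers $j,j'$ of modulus at most $L$, not both zero. In that case $jy_k+j'y_{k'}$ is a non-zero integer. One of $|y_k|,|y_{k'}|$ is therefore at least $1/2L$, and the same bound follows from the estimate for a single divisor.

The number of vectors and of pairs is $\lesssim1$. Hence, at fixed $e$,
\[
\operatorname{meas}_J\{\alpha_1<\xi\}\lesssim\xi,\qquad
\operatorname{meas}_J\{\alpha_1\alpha_2<\xi\}\lesssim\xi\log(2+1/\xi).
\]
The tori with $|e|<R$ have volume $\lesssim R$. The other tori that violate (\ref{good}) have volume $\lesssim\int_R^C(R/e)\,de\lesssim R$. On all remaining tori, $\Delta(t)>\rho$ implies $\alpha_1\lesssim R/\rho$, by Lemma \ref{conf}. Integrating over $|e|<d$, we obtain
\begin{equation}\label{vol}
\operatorname{vol}\bigl(\W_1\cap\{|e|<d,\ \Delta(t)>\rho\}\bigr)\lesssim R+\frac{dR}\rho .
\end{equation}
Both $e$ and $\Delta$ are bounded, so the first claim follows. Finally, by (\ref{ball}),
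\[
\langle\Delta^2\rangle=\int_0^{\max\Delta}2\rho\,\Prob\{\Delta>\rho\}\,d\rho\lesssim R\min(Rt,1).\qedhere
\]
\end{proof}

Numerical ensembles are usually placed close to a separatrix. For initial conditions uniform in a layer $|e|<d$ around it, with $R\le d\le c$, the estimate (\ref{vol}) gives in the same way
\[
D(t)\lesssim\min\Bigl(R^2,\frac Rt\Bigr)+\frac Rd\min\Bigl(R^2t,\frac1t\Bigr).
\]
For $t\ge R^{-2}$ this is $\lesssim R^3/d$. The exponent of the bound thus passes from 3 to 2 as the layer shrinks to the width $R$.

\subsection{Simply-resonant domains: lower bounds}

Call a torus \emph{regular} if it lies in $\W_{1/2}$ and has $|e|\ge\epsilon$. The next result shows that the quasi-linear rate $R^2$ (Chirikov 1979) is reached unless the remainder can be reduced.

\begin{theorem}
Assume i)--iii), and let $0<\delta<1/2$. At least one of the following holds.

(a) $D(t)\gtrsim R^{2+(n+2)\delta}$ for all $1\le t\le\Lambda^{-C}R^{-(1-\delta)/2}$.

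(b) On a real neighbourhood of width $\Lambda^{-C}$ of each regular torus, a further analytic canonical transformation reduces the remainder to a size $\lesssim R^{1+\delta}$.
\end{theorem}

\begin{proof}
We may assume that $R$ is smaller than any required power of $1/\Lambda$, since otherwise (b) is trivial. Let $f_k(Y)$, $k=(k_0,l)$, be the Fourier coefficients of $\RR$ near a regular torus. The harmonics with $|k|>L$ contribute $\lesssim R^2$. For $l\ne0$ and $|k|\le L$, Lemma \ref{aa} shows that $y_k$ has gradient $\gtrsim1$ and second derivatives $\lesssim1$. It can therefore serve as a coordinate on balls of radius $\Lambda^{-C}$.

Suppose first that, for one such $k$, there is a real point $Y_1$ within $r_1/2$ of a regular torus where $y_k=0$ and $|f_k|\ge R^{1+\delta}$. Consider the actions $Y$ with
\[
|Y-Y_1|<\Lambda^{-C}R^\delta,\qquad |k\cdot\omega(Y)|\le1/t .
\]
They form a set of measure $\gtrsim R^{n\delta}/t$, on which $|f_k|\ge R^{1+\delta}/2$. Along an orbit starting at $(Y,\Theta)$, the actions move by $\lesssim Rt$, and the angles differ from $\Theta+\omega s$ by $\lesssim Rt^2$. Hence
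\[
\Bigl|J(t)-J(0)+\int_0^t\partial_\vartheta\RR(Y,\Theta+\omega s)\,ds\Bigr|\lesssim R^2t^3 .
\]
As a function of $\Theta$, the integral has a $k$-th Fourier coefficient of modulus at least $|f_k|t/2$. For $t$ in the range of (a), this dominates the error. By Bessel's inequality, the mean of $|J(t)-J(0)|^2$ over the torus is at least $cR^{2+2\delta}t^2$. This gives (a).

Suppose next that there is no such point, and take a sufficiently small ball of radius $\Lambda^{-C}$ around a regular torus. Consider each $k$ with $l\ne0$ and $|k|\le L$. If $y_k$ vanishes near the ball, use it as a coordinate and write
\[
f_k=f_k|_{y_k=0}+y_k\tilde f_k .
\]
Otherwise $|y_k|\gtrsim1$ on the ball, and we write $f_k=y_k\tilde f_k$. In both cases $\tilde f_k$ is holomorphic and $\lesssim R$. The Lie transformation generated by $\sum\tilde f_k\exp(ik\cdot\Theta)/(i\omega_A)$ removes the terms $y_k\tilde f_k$, with an error $\lesssim R^2$. The harmonics with $l=0$ join the normal form. What remains is $\lesssim R^{1+\delta}$ at real points, which is (b).
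\end{proof}

Finally, the bound of Theorem 2 cannot be improved at later times either.

\begin{theorem}
Fix $\delta,\sigma>0$. For a sequence $\epsilon\to0$ there are mechanical systems (\ref{ham}), with $n=3$ and $H_1$ uniformly bounded for $|\im\phi|<\sigma$, that have a simply-resonant domain satisfying i)--iii) in which $\log(1/R)\asymp\epsilon^{-1/4}$ and
\[
D(t)\ge R^\delta\min(R^2,R/t)\qquad\text{for all }t\ge R^{-\delta}.
\]
\end{theorem}

\begin{proof}
For a large even integer $j$, let $l=(j^2-1,2j)$ and $K=j^2+1$. Then $l$ is primitive and $l\cdot l=K^2$. Take $N>4/\delta$, $\sqrt\epsilon=c_1K^{-2}$, $\mu=\epsilon\exp(-C_1K)$ and
\[
H=\tfrac12p^2+\tfrac12|J|^2+\epsilon V_{-1}(q)+\mu W(q)\cos(l\cdot\varphi).
\]
Conditions i)--iii) hold with $g=0$, and $R\asymp\mu$. Let $l^\perp$ be $l$ rotated by a right angle, and choose
\[
r=\sqrt\epsilon,\qquad J_*=\bigl[l^\perp-\sqrt\epsilon(1-a_0)l\bigr]/K .
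\]
If $0<|l'|<K$, then $l'\cdot l^\perp$ is a non-zero integer. For $c_1$ small, all divisors of order less than $K$ that involve $\varphi$ are therefore at least $1/K-CK\sqrt\epsilon\ge1/2K$. The domain is simply resonant up to the order $K\asymp\epsilon^{-1/4}$.

In action-angle variables, with $a=A/\sqrt\epsilon$, the Hamiltonian has the form (\ref{one}), where
\[
h=\sqrt\epsilon A-\tfrac12A^2+\tfrac12|J|^2+O(|a-a_0|^{N+1}).
\]
Thus (\ref{two}) holds with $y=K(\sqrt\epsilon-A)+l\cdot J$. This function is constant along $k=(K,l)$, because $l\cdot l=K^2$, and it vanishes at $a=a_0$, $J=J_*$. The derivation of (\ref{drift}) applies unchanged.

The set (\ref{init}) now has probability at least $\epsilon^C\rho/t$. Hence $\langle\Delta^2\rangle\ge\epsilon^C\rho\mu^2t$ for $1/\rho\le t\le\rho/\mu$, and $\langle\Delta^2\rangle\ge\epsilon^C\rho^2\mu$ afterwards. The theorem follows.
\end{proof}

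\medskip

In conclusion, the exponent in $D\sim R^b$ depends on the time of observation. Up to factors $R^{o(1)}$, \emph{the largest possible diffusion coefficient is $\min(R^2t,1/t)$ in doubly-resonant domains and $\min(R^2,R/t)$ in simply-resonant domains with twist.} The exponents 2 and 3 of Efthymiopoulos (2008b) are exactly the values of these sharp bounds at $t=R^{-2}$. At earlier times they can fail. A double resonance can have $b=1$. A simple resonance satisfying i)--iii) always has $b\ge2$, and it has $b=2$ up to $t\approx R^{-1/2}$ whenever its remainder is optimal near one regular torus.

These results concern second moments over finite times. They do not show that the motion is Brownian, and in the examples the drift is coherent. Theorem 2 does not cover $H_0$ that is only quasi-convex, as in the model of Lega et al.\ (2003). We also leave open whether $D\lesssim R^2$ holds at all times in the double resonances of mechanical systems, where the normal form itself may be chaotic.

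\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arnold, V.I., Kozlov, V.V., and Neishtadt, A.I.: 2006, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer.

Benettin, G., and Gallavotti, G.: 1986, \emph{J. Stat. Phys.} \textbf{44}, 293.

Biasco, L., and Chierchia, L.: 2023a, \emph{Complex Arnol'd--Liouville maps}, arXiv:2306.00875.

Biasco, L., and Chierchia, L.: 2023b, \emph{Singular KAM theory}, arXiv:2309.17041.

Chirikov, B.V.: 1979, \emph{Phys. Rep.} \textbf{52}, 263.

Cincotta, P.M., Efthymiopoulos, C., Giordano, C.M., and Mestre, M.F.: 2014, \emph{Physica D} \textbf{266}, 49.

Efthymiopoulos, C.: 2008a, \emph{Cel. Mech. Dyn. Astron.} \textbf{102}, 49.

Efthymiopoulos, C.: 2008b, \emph{Scaling of the diffusion coefficient on the normal form remainder in doubly-resonant domains}, arXiv:0812.0920.

Efthymiopoulos, C., and Harsoula, M.: 2013, \emph{Physica D} \textbf{251}, 19.

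Guzzo, M., Efthymiopoulos, C., and Paez, R.I.: 2020, \emph{J. Nonlinear Sci.} \textbf{30}, 851.

Guzzo, M., Lega, E., and Froeschl\'e, C.: 2005, \emph{Dis. Con. Dyn. Sys. B} \textbf{5}, 687.

Lega, E., Guzzo, M., and Froeschl\'e, C.: 2003, \emph{Physica D} \textbf{182}, 179.

Liu, X., and Li, Y.: 2026, \emph{Statistical ensemble deviation estimates for nearly integrable Hamiltonian systems}, arXiv:2602.17963.

Nekhoroshev, N.N.: 1977, \emph{Russ. Math. Surv.} \textbf{32}(6), 1.

P\"oschel, J.: 1993, \emph{Math. Z.} \textbf{213}, 187.

Zhang, J., and Zhang, K.: 2017, \emph{Nonlinearity} \textbf{30}, 2918.

\endgroup
\end{document}
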